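\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\bM}{{\bf M}}
\newcommand{\Sg}{{\bf \Sigma}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bn}{{\bf n}}
\newcommand{\bs}{{\bf s}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}

\begin{document}

\noindent{\Large\bf Kinematics and topology of real singularities\\
induced by biquaternionic and twistor structures}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Singular points of biquaternion-valued fields are caustics of null shear-free
congruences. We study their motion in real Minkowski space without assuming that
the twistor field is preserved. A pointlike singularity is either focal or lies on
a singular light ray, whereas a singular string can sweep out any analytic timelike
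surface with curved null lines. For every congruence regular at null infinity, and
thus for a wide class of focal lines, the whole singular locus at each instant is
one point or one unknotted ring. Without regularity, every quasipositive link is the
whole singular locus of a twistor polynomial at all times.
\end{abstract}

\section{Singularities of biquaternionic fields as particlelike formations}

In the {\it algebrodynamical} approach \cite{Kas95,KRM} the primary field is a
differentiable function on the algebra of biquaternions
$\mathbb B\cong Mat(2,\C)$. In the principal case the ratio $G$ of its two spinor
components is determined by one equation,
\begin{equation}\label{kerr}
\Pi(\xi,\tau)=0,\qquad \tau=Z\xi,\quad Z\in\mathbb B ,
\end{equation}
with a homogeneous holomorphic function $\Pi$. On the Minkowski space $\bM$ of
Hermitian matrices this is the Kerr--Penrose description of analytic {\it null
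shear-free congruences} (NSFC) \cite{PR}. Multiple roots of (\ref{kerr}) mark the
caustics of the congruence. The associated fields are singular there, and the
caustics are interpreted as particles.

Their kinematics was examined by Kassandrov and Markova \cite{KM}. These authors
considered complex displacements which preserve both the twistor and the caustic.
They found that such a transport follows a complex null line, and that its velocity,
measured by the bilinear increments $dZ\,dZ^+$, is that of light. However, the
preservation of the twistor is an assumption, and the bilinear increments are not
differentials of coordinates. Moreover, the case of a {\it focal line}, on which $G$
is indefinite, was left open.

As for caustics in $\bM$ itself, a count of dimensions shows that generically they
are strings \cite{KRM}. The standard example is the Kerr ring, whose lightlike
structure has been much used by Burinskii \cite{Bur}. It belongs to the class of
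congruences {\it regular} at null infinity, which Newman and his collaborators
describe by complex worldlines \cite{New,KNS}. Kozameh, Newman and Silva-Ortigoza
\cite{KNS} found that the caustic of such a congruence is a deformed circle when the
congruence is close to a twist-free one. Adamo and Newman \cite{AN} obtained a closed
string under generic assumptions on the solvability of several equations, and
suggested that the same structure persists in all cases. These arguments do not
address whether the string can be knotted.

On the other hand, knots are known to occur as zero sets of null Maxwell fields
carried by the nonsingular Robinson congruence. De Klerk et al.\ \cite{Klerk}
realized algebraic links in this way, and Bode \cite{Bode} treated quasipositive
links. There the knot belongs to an additional field, and the congruence has no
caustic.

In Section 2 we drop the assumption of \cite{KM} and derive the law of motion of real
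singular points. In Section 3 we prove a converse, which shows that this law is the
only local restriction on strings. Section 4 determines the topology of the singular
locus of every regular congruence, with no genericity, smallness or analyticity
assumption. This settles the question raised in \cite{AN} and gives the real
kinematics associated with a focal line. In Section 5 we construct congruences whose
own singular locus is knotted. Section 6 lists what remains open.

\section{Real kinematics determined by the caustic condition}

We write a point of $\bM$ as $X=t+\Sg\cdot\bx$, where $\Sg$ is the triplet of Pauli
matrices. Rotating the axes if necessary, we may suppose that the root under
consideration is finite, and put
\begin{equation}\label{frame}
\xi=\binom{1}{G},\quad \xi'=\binom{0}{1},\quad \eta=\binom{-\bar G}{1},\quad
k=\eta\eta^+=k_0(1+\Sg\cdot\bn),
\end{equation}
where $2k_0=1+|G|^2$. Here $k$ is a future null vector, and $G$ is a stereographic
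coordinate of its direction $\bn\in S^2$. One checks that
\begin{equation}\label{ident}
\xi^+\eta=0,\quad k\xi=0,\quad k\xi'=\eta,\quad
\xi^+X\xi=2k_0(t-\bn\cdot\bx)=2X\cdot k .
\end{equation}
A Hermitian matrix annihilates $\xi$ only if it is a real multiple of $k$. Hence the
real points with a given twistor $(\xi,\tau)$ form a {\it ray} $X+sk$, $s\in\R$.
Such points exist exactly when $\xi^+\tau$ is real.

Consider first an arbitrary row $\pi\in\C^2$, together with the real-linear map and
the number
\begin{equation}\label{ell}
\ell(dX)=\pi\,dX\,\xi\in\C,\qquad c=\pi\eta .
\end{equation}
If $c=0$, then $\pi$ is a multiple of $\xi^+$, and the real rank of $\ell$ is at most
one. If $c\ne0$, then $\pi^+$ and $\xi$ form a basis, and $\ell(dX)$ is the
off-diagonal entry of the Hermitian form $dX$ in this basis. Thus $\ell$ is onto.
Its kernel consists of the diagonal forms, so it is spanned by two real null vectors,
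one of them $k$. This plane is timelike and is therefore not contained in the
hyperplane $dt=0$. We shall use the conclusion repeatedly:
\begin{quote}
$(*)$ {\it The map $\ell$ has rank two if and only if $c\neq0$. In that case its
kernel is a timelike plane containing $k$, and $\ell$ has rank two on spatial
displacements as well.}
\end{quote}

Now let $F(X,G)=\Pi(\xi,X\xi)$, and let $\pi=\partial\Pi/\partial\tau$. Then
\begin{equation}\label{dF}
dF=\ell(dX)+F_G\,dG .
\end{equation}
A point $X$ is {\it singular} if $F=F_G=0$ for some $G$. It is {\it focal} if
$F(X,\cdot)$ vanishes identically. In this section we fix a singular point $X_0$ and
a multiple root $G_0$, and consider only the roots near $G_0$.

Along a ray the twistor is constant, so that (\ref{ident}) gives the exact relations
\begin{equation}\label{along}
F(X+sk,G)=F(X,G),\qquad F_G(X+sk,G)=F_G(X,G)+cs .
\end{equation}
The only real displacements which preserve the twistor are those along the ray.
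Consequently, the transport of \cite{KM} can be realized in $\bM$ if and only if
$c=0$, and then the whole ray is singular.

Suppose next that $c\ne0$ and that $X_0$ is not focal. Then $G_0$ has a finite
multiplicity $m\ge2$. By $(*)$, the set $Y=\{(\bx,G):F(t_0,\bx,G)=0\}$ is a smooth
3-manifold near $(\bx_0,G_0)$. For $\bx$ in a small ball $B$ about $\bx_0$ there are
exactly $m$ roots near $G_0$, counted with multiplicity.

If $\bx_0$ were the only singular point of $B$, these roots would be simple on the
simply connected set $B\setminus\{\bx_0\}$. They would form $m$ continuous functions
there, all tending to $G_0$ at $\bx_0$. Their graphs would be disjoint open subsets
of $Y$ covering a punctured neighbourhood of $(\bx_0,G_0)$, and each would accumulate
at that point. This is impossible, since a point does not locally separate a
3-manifold. So $X_0$ is not an isolated singular point of its time slice.

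Let, in addition, $m=2$, that is, $F_{GG}\neq0$. The equation $F_G=0$ then defines an
analytic function $G(X)$, and the singular locus is given by $F(X,G(X))=0$. By
(\ref{dF}) the differential of the left-hand side is $\ell$. (The null character of
this differential is the known eikonal property of the caustic function, see
\cite{KRM}.) According to $(*)$, the locus is an analytic timelike surface tangent to
$k$. Differentiating $F_G=0$ along an integral curve of $k$ and using (\ref{along}),
we obtain the {\it equations of motion}
\begin{equation}\label{motion}
\frac{dX}{ds}=k(G),\qquad \frac{dG}{ds}=-\frac{c}{F_{GG}}\ne0 .
\end{equation}
We have proved the following.

\begin{theorem}\label{t1}
Let $X_0\in\bM$ be a singular point which is not focal.

(a) If $c=0$, the whole ray through $X_0$ is singular, and the twistor is constant
along it.

(b) If $c\ne0$, then $X_0$ is not isolated in the singular locus at time $t_0$. If,
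moreover, the root is double, the locus near $X_0$ is the timelike worldsheet of a
string. It is foliated by the null curves (\ref{motion}), which are nowhere straight.

In particular, a singular point which is isolated in space is either focal or lies on
a straight singular light ray.
\end{theorem}

Thus for pointlike non-focal singularities the rectilinear transport of \cite{KM}
need not be postulated. For strings the speed of light survives, now in ordinary
coordinates, but the motion is necessarily curved.

As an illustration, take the Kerr function $F=w-2(x_3-ia)G-\bar wG^2$, where
$w=x_1+ix_2$. On the ring $x_3=0$, $|w|=a$ one has $G=iw/a$, $c=2$ and
$F_{GG}=-2\bar w$. The equations (\ref{motion}) give $dt/ds=1$ and $dw/ds=-iw/a$,
which is circular motion with unit speed.

\section{Twistor structure induced by a moving string}

Let us now reverse the argument. Take an embedded real-analytic timelike surface
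$\Gamma\subset\bM$ and an analytic field $k(G)$ of null directions tangent to it.
Assume, as (\ref{motion}) requires, that the derivative of $G$ along $k$ does not
vanish.

Choose local coordinates $(s,v)$ on $\Gamma$ with $X_s=k$. The rays tangent to the
curves $v={\rm const}$ have twistors $W(s,v)=(G,X\xi)\in\C^3$. Since $X_s\xi=0$,
\begin{equation}\label{W}
W_s=G_s\,(1,X\xi'),\qquad W_v=G_v\,(1,X\xi')+(0,X_v\xi).
\end{equation}
Here $G_s\neq0$, and $X_v\xi\neq0$ because $X_v$ is not proportional to $k$. So the
two vectors are independent over $\C$. Continuing $W$ to complex $s$ and $v$, we get a
germ of a smooth complex surface $\Pi=0$ with $d\Pi\ne0$. By the identity theorem it
is the only smooth germ which contains these rays.

Applying $d\Pi$ to the vectors (\ref{W}), we find that on $\Gamma$
\begin{equation}\label{onGamma}
F=0,\qquad F_G=0,\qquad \pi X_v\xi=0 .
\end{equation}
The row $\pi$ is nonzero, since $\pi=0$ and $F_G=0$ together would give $d\Pi=0$.
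If $c$ vanished, $\pi$ would be a nonzero multiple of $\xi^+$. The last equation would
then read $X_v\cdot k=0$, which is impossible on a timelike surface. Hence $c\ne0$.

Finally, differentiation of $F_G=0$ with respect to $s$ gives $F_{GG}G_s+c=0$, so the
root is exactly double. By Theorem \ref{t1}(b), the singular locus of the two merging
branches is a smooth surface. It contains $\Gamma$ and so coincides with $\Gamma$
locally. By uniqueness, the germs constructed at neighbouring points agree, and they
define a congruence in a neighbourhood of the whole of $\Gamma$.

\begin{theorem}\label{t2}
Let $\Gamma$ be an embedded analytic timelike surface with an analytic foliation by
null curves whose direction has nonzero derivative along them. Then near $\Gamma$
there is a two-valued analytic NSFC whose singular locus is exactly $\Gamma$, is of
type (b), and has the tangents of these curves as its rays. The germ of this
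congruence along $\Gamma$ is unique.
\end{theorem}

For example, any analytic knot with nonvanishing curvature and unit tangent $\bf T$
can be kept at rest. It is the singular string of exactly two such congruences,
corresponding to $\bn=\pm{\bf T}$. More generally, (\ref{kerr}) implies no local
equation of the Nambu--Goto type for the worldsheet. Any further restriction has to be
of global origin, and we turn to such restrictions now.

\section{Regular congruences, focal lines and the singular ring}

A congruence is {\it regular} \cite{KNS,AN} if exactly one of its rays arrives at each
point of future null infinity, in a smooth way. In other words, every null hyperplane
$t-\bn\cdot\bx=u$ contains exactly one ray, which depends smoothly on
$(u,\bn)\in\R\times S^2$. We assume neither analyticity nor the existence of a
worldline.

The rays can be labelled locally by $G$ and the real number $p=\xi^+\tau=2k_0u$.
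Write $\tau_1=\lambda(p,G)$, so that $\tau_0=p-\bar G\lambda$. Absence of shear means
that $dG\wedge d\tau_0\wedge d\tau_1$ vanishes on the manifold of rays, as it
evidently does under (\ref{kerr}). Explicitly,
\begin{equation}\label{shear}
\lambda_{\bar G}+\lambda\lambda_p=0 ,
\end{equation}
which is the shear-free equation of \cite{KNS,AN} in a different normalization.

Fix a point $X=(t,\bx)$. For each $\bn$, take the ray in the null hyperplane through
$X$ with that direction. At time $t$ it passes through a point $\bx+\bs_X(\bn)$, where
$\bs_X(\bn)\cdot\bn=0$. Thus $\bs_X$ is a {\it tangent vector field on the sphere}.
Its zeros are the rays through $X$. The point is singular when a zero is degenerate,
and focal when $\bs_X\equiv0$.

The twistor of the chosen ray is $\tau=(X+\Sg\cdot\bs_X)\xi$. The spinor
$\tau-X\xi$ is annihilated by $\xi^+$, so that
\begin{equation}\label{psi}
(\Sg\cdot\bs_X)\xi=\psi\,\eta,\qquad \psi(X,G)=\lambda(\xi^+X\xi,G)-(X\xi)_1 .
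\end{equation}
On the other hand, differentiating $(1+\Sg\cdot\bn)\xi=0$ gives
$(\Sg\cdot d\bn)\xi=-\eta\,dG/k_0$. Hence $-k_0\psi$ is the component of $\bs_X$ in
the coordinate $G$, and the index of a zero of $\bs_X$ is the winding number of
$\psi$. Since $\partial_{\bar G}(\xi^+X\xi)=(X\xi)_1$, equation (\ref{shear}) yields
\begin{equation}\label{CR}
\partial_{\bar G}\psi=-\lambda_p\,\psi .
\end{equation}

We use the classical device of the similarity principle \cite{Vekua}. Solve
$\partial_{\bar G}\varphi=-\lambda_p(\xi^+X\xi,G)$ locally by the Cauchy integral with
a cut-off. Then $\psi=e^\varphi H$, where $H$ is holomorphic in $G$, and both $H$ and
$\varphi$ are smooth in $(X,G)$. It follows that either $\bs_X\equiv0$, or all its
zeros are isolated and have positive index equal to their multiplicity. By the
Poincar\'e--Hopf theorem the indices add up to 2. Therefore {\it exactly two rays,
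counted with multiplicity, pass through every non-focal point}.

Let $K_t\subset\R^3$ denote the singular locus at time $t$. To locate it, choose any
point $X_0=(t,\bx_0)$ and put
\begin{equation}\label{radius}
R(t,\bx_0)=\max_{\bn}|\bs_{X_0}(\bn)| .
\end{equation}
Let $X=(t,\bx_0+\by)$ with $|\by|>R$. On the great circle $\bn\cdot\by=0$ the points
$X$ and $X_0$ select the same hyperplanes, so there
\begin{equation}\label{equator}
\bs_X=\bs_{X_0}-\by,\qquad \bs_X\cdot\by\le R|\by|-|\by|^2<0 .
\end{equation}
Thus $\bs_X$ is transversal to this circle, and its indices add up to 1 in each of the
two hemispheres. Both zeros are then simple, and $X$ is not singular. Hence
\begin{equation}\label{ball}
K_t\subset\{\bx:\ |\bx-\bx_0|\le R(t,\bx_0)\} .
\end{equation}
In particular, if $X_0$ is focal, then $R=0$, and $K_t$ consists of this point alone.

Consider now a non-focal singular point, with its double zero $G_0$. Near it
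\begin{equation}\label{weier}
H=E\cdot\big[(G-a(X))^2-D(X)\big],\qquad E\ne0 .
\end{equation}
The functions $a$ and $D$ are smooth, because the power sums of the two roots are
contour integrals of $G^jH_G/H$. At the double zero, $dD$ is a nonzero multiple of the
differential of $\psi$ with respect to $X$. By (\ref{psi}) the latter is
\begin{equation}\label{dpsi}
\pi\,dX\,\xi,\qquad \pi=\lambda_p\,\xi^+-(0,1),\qquad c=\pi\eta=-1 .
\end{equation}
So $(*)$ applies at {\it every} non-focal singular point. The locus $D=0$ is a smooth
timelike surface tangent to the rays, and $D$ is a complex coordinate transversal to
$K_t$ in $\R^3$.

Suppose that there is no focal point at time $t$. Then $K_t$ is a smooth
one-dimensional manifold, compact by (\ref{ball}), that is, a link. To find its type,
consider
\begin{equation}\label{Y}
Y_t=\{(\bx,\bn):\ \bs_X(\bn)=0\}\longrightarrow\R^3 .
\end{equation}
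Every ray meets the time slice once, so $Y_t$ is diffeomorphic to $\R\times S^2$. The
projection (\ref{Y}) is proper and is a two-sheeted covering off $K_t$. Near $K_t$ it
has the standard form $(G-a)^2=D$. The link is not empty, since $Y_t$ is connected and
$\R^3$ is simply connected.

Outside a large ball the covering is trivial. Adding one point at infinity to each
sheet, we obtain the double cover of $S^3$ branched along $K_t$. This cover is
$\R\times S^2$ with its two ends filled in by points, so it is $S^3$. By the theorems
of Smith \cite{Smith} and Waldhausen \cite{Wald} on involutions, a link whose double
branched cover is $S^3$ has one component and is unknotted. We arrive at the principal
result.

\begin{theorem}\label{t3}
For every smooth regular NSFC and at every time $t$, the whole singular locus $K_t$ is
either a single focal point or a single smooth unknotted closed curve. It obeys the
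bound (\ref{ball}) for every $\bx_0$. Away from focal points, the singular locus in
$\bM$ is a smooth timelike surface tangent to the rays.
\end{theorem}

The ring can therefore shrink to a point and expand again, but it cannot split,
reconnect or become knotted.

Let us apply this to a focal line $Z(\zeta)=\zeta+\Sg\cdot\bz(\zeta)$. Its congruence
consists of the real rays among the twistors $(\xi,Z(\zeta)\xi)$ \cite{New}. It is
shear-free because these twistors depend holomorphically on the two variables $\zeta$
and $G$. We assume only that
\begin{equation}\label{strip}
\bz \ \text{is holomorphic for } |\im\zeta|<h,\qquad b:=\sup|\im\bz|<h .
\end{equation}
By (\ref{ident}), the rays in the hyperplane $(u,\bn)$ correspond to the fixed points
of the map
\begin{equation}\label{fixed}
\zeta\longmapsto u+\bn\cdot\bz(\zeta).
\end{equation}

Take $b<b'<h$. The map sends the strip of half-width $h$ into that of half-width $b'$.
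The hyperbolic density of the first strip is $\pi/[2h\cos(\pi\im\zeta/2h)]$, which is
at most $b'/h$ times that of the second. By the Schwarz--Pick lemma, (\ref{fixed}) is
a strict contraction of the complete hyperbolic metric. It has a unique fixed point,
at which $|\bn\cdot\dot\bz|<1$. This point depends smoothly on $(u,\bn)$, so the
congruence is regular.

If $\bz(t)$ is real, the point $Z(t)$ is evidently focal. Conversely, let $X$ be
focal. Then $(X-Z(\zeta))\xi=0$ for all $\bn$, with $\zeta$ continuous in $\bn$ and
lying in the zero set of $\det(X-Z(\zeta))$. This determinant does not vanish for
$|\im\zeta|>b$, because a complex null vector cannot have a timelike imaginary part.
Its zeros are therefore discrete, and $\zeta$ is constant. Hence $X=Z(\zeta)$, so that
$\zeta=t$ and $\bz(t)$ is real.

It remains to estimate the size of the ring. Suppose that the Hermitian norm of the
velocity satisfies $|\dot\bz|\le v<1$ in the strip, and write
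$\bz(t)=\bx_0+i{\bf a}$. For the ray selected by $X_0=(t,\bx_0)$ and $\bn$, put
${\bf e}=\bz(\zeta)-\bz(t)$ and ${\bf d}=i{\bf a}+{\bf e}$. Equation (\ref{fixed})
gives $\zeta-t=\bn\cdot{\bf d}$, whence
\[
|{\bf e}|\le v\,(|{\bf a}|+|{\bf e}|),\qquad
(\Sg\cdot\bs_{X_0})\xi=(Z(\zeta)-X_0)\xi=(\Sg\cdot{\bf d}_\perp)\xi ,
\]
where ${\bf d}_\perp$ is the part of $\bf d$ orthogonal to $\bn$. For a real vector
$\bf r$ one has $|(\Sg\cdot{\bf r})\xi|=|{\bf r}|\,|\xi|$. Therefore
$|\bs_{X_0}|\le|{\bf a}|+\sqrt2\,|{\bf e}|$, and Theorem \ref{t3} gives the following.

\begin{theorem}\label{t4}
For a focal line subject to (\ref{strip}), the real singular locus at time $t$ is the
point $\bz(t)$ if this vector is real, and one smooth unknotted ring otherwise. If
$|\dot\bz|\le v<1$, every point $\bx\in K_t$ satisfies
\begin{equation}\label{size}
|\bx-\re\bz(t)|\le\Big(1+\frac{\sqrt2\,v}{1-v}\Big)\,|\im\bz(t)| .
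\end{equation}
\end{theorem}

For the Kerr ring, where $\bz=i{\bf a}$ and $v=0$, both (\ref{size}) and (\ref{ball})
with $\bx_0=0$ are attained. Thus the real particle follows the real part of the focal
line, and the imaginary part bounds its size.

Note also that for $v<1$ the induced interval of \cite{KM} along the focal line is
$\delta S=|1-\dot\bz^2|\,|d\zeta|^2>0$. The induced motion is then slower than light,
in contrast to both types of transport found in that paper.

\section{Knotted singularities generated by twistor polynomials}

Theorem \ref{t2} produces knotted strings only locally, and Theorem \ref{t3} forbids
them in a regular congruence. We now show that they can make up the whole singular
locus of a polynomial $\Pi$.

A link is {\it quasipositive} if it is the closure of a product of conjugates of
positive braid generators. By a theorem of Rudolph \cite{Rud,Rud2}, every such link
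$L$ is isotopic to $\{f=0\}\cap S^3$, where $S^3\subset\C^2$ is the unit sphere and
$f$ is a complex polynomial such that zero is a regular value of $f|_{S^3}$. After a
unitary rotation we may suppose that $f(e)\ne0$ for $e=(1,0)^T$.

Introduce the twistor coordinates $\alpha=\tau-i\xi$ and $\beta=\tau+i\xi$. The
incidence relation becomes
\begin{equation}\label{cayley}
\alpha=U\beta,\qquad U=(X-i)(X+i)^{-1}\in U(2).
\end{equation}
This identifies $\bM$ with an open subset of the compact group $U(2)$. The slice $t=0$
becomes $SU(2)\setminus\{1\}$, and on it $\bx\mapsto Ue$ is the inverse stereographic
projection onto $S^3\setminus\{e\}$.

For an integer $d\ge\max(3,\deg f)$ and a small $\varepsilon>0$, take the homogeneous
polynomial
\begin{equation}\label{knotPi}
\Pi=\beta_1^2\,(\beta_0^{d-2}-\beta_1^{d-2})-\varepsilon\,\beta_0^d\,f(\alpha/\beta_0).
\end{equation}
At $\varepsilon=0$ it describes $d-1$ Robinson congruences, one of them doubled. The
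use of a complex curve to put a knot on a Robinson congruence comes from
\cite{Klerk,Bode}. Here the curve serves to split the doubled sheet.

For small $\varepsilon$ the spinor $\beta=(0,1)^T$ is never a root. So there are no
focal points, and with $\beta=(1,g)^T$ all $d$ roots are those of
\begin{equation}\label{P}
P(U,g)=g^2(1-g^{d-2})-\varepsilon f(U\beta).
\end{equation}
Uniformly in $U$, there are $d-2$ simple roots near the roots of unity and two roots
near zero. Separating the latter, we write
\[
P=E\cdot(g^2+a_1g+a_0),
\]
where $E,a_0,a_1$ are analytic in $(U,\varepsilon)$. At $\varepsilon=0$ one has
$a_0=a_1=0$ and $E|_{g=0}=1$. Putting $g=0$ gives
$a_0=-\varepsilon f(Ue)+O(\varepsilon^2)$. The whole singular locus is therefore the
zero set of
\begin{equation}\label{disc}
D=\frac{a_1^2-4a_0}{4\varepsilon}=f(Ue)+O(\varepsilon),
\end{equation}
where the remainder is $O(\varepsilon)$ in the $C^1$ norm on $U(2)$.

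The map $U\mapsto Ue$ is a submersion on $U(2)$ and a diffeomorphism on $SU(2)$.
Hence, for small $\varepsilon$, zero is a regular value of $D$ on both groups, and
$D(1)\neq0$. By the stability of transversal zero sets, $K_0$ is isotopic to the
stereographic image of $L$.

At a double root, $dD$ is a nonzero multiple of the differential of $P$ with respect
to $U$, and hence of $\ell$. So $\ell$ has rank two, and by $(*)$ the worldsheet is
transversal to every time slice. Further, $U\to1$ as $|\bx|\to\infty$, uniformly on
bounded intervals of $t$. Since $D(1)\ne0$, the locus is bounded during any such
interval. The projection of the worldsheet to the $t$ axis is thus a proper
submersion, and all the links $K_t$ are isotopic.

The replacement $\tau\mapsto-\tau$ changes $K_t$ into $-K_{-t}$, which gives the
mirror image. Finally, all the conditions used above are open in the coefficients of
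$\Pi$. After a small generic change of these coefficients the surface $\Pi=0$ is
smooth, and hence irreducible.

\begin{theorem}\label{t5}
Let $L$ be a quasipositive link or the mirror image of one. There is an irreducible
homogeneous polynomial $\Pi$ whose whole singular locus in $\R^3$ is a smooth link
isotopic to $L$ at every time $t\in\R$.
\end{theorem}

All torus knots are included. For instance, a trefoil is generated by the cubic
\begin{equation}\label{trefoil}
\Pi=\beta_1^2(\beta_0-\beta_1)-\varepsilon\,(\alpha_0^2\beta_0-\alpha_1^3).
\end{equation}
Since every link is a sublink of a quasipositive one (see \cite{Bode}), every link
occurs as a permanent part of a singular locus.

\section{Conclusion}

The rectilinear transport found in \cite{KM} is one case of the real kinematics of
singularities. It is forced for pointlike singularities which are not focal, and it is
impossible for strings with $c\neq0$. At double roots such strings obey
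(\ref{motion}), and every analytic worldsheet compatible with this law occurs.

The rigid restrictions are global. Regularity at null infinity leaves exactly one
particlelike formation, which at each instant is a point or an unknotted ring. For a
focal line its position and size are controlled by (\ref{size}). Without regularity,
knotted formations exist and keep their type forever.

Several questions are not settled here. Near roots of multiplicity three or more with
$c\ne0$, we have shown only that the singularity is not pointlike. Focal lines with
non-regular congruences are covered only by the local Theorem \ref{t1}. Finally, we do
not know whether every link can be a whole singular locus. The construction
(\ref{knotPi}) cannot decide this, because transversal intersections of complex curves
with $S^3$ are always quasipositive \cite{BO}.

\end{document}
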